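# A short proof of the Kelsey–Roney-Dougal theorem on maximal cocliques

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelsey and Roney-Dougal determined when an intransitive maximal subgroup of $S_n$ or $A_n$ is a maximal coclique in the generating graph. We give a short proof of their theorem for all $n\ge4$, including the description of the exceptional cocliques. It uses no computer calculation, no estimates for primes, and no consequence of the classification of finite simple groups.

## 1. Introduction

The *generating graph* $\Gamma(G)$ of a finite group $G$ has the non-identity elements as vertices, two being adjacent when they generate $G$. A *coclique* is a set of pairwise non-adjacent vertices.

Throughout, $n\ge4$ and $G$ is $S_n$ or $A_n$, acting on the right on
$$\Omega=K\sqcup L,\qquad K=\{1,\dots,k\},\qquad |L|=\ell=n-k,\qquad k>\ell\ge1 .$$
Let $M=(S_k\times S_\ell)\cap G$ be the stabiliser of $K$. Call $x\in G\setminus M$ **good** if $\langle x,y\rangle=G$ for some $y\in M$, and **bad** otherwise.

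**Theorem.** *An element $x\in G\setminus M$ is bad if and only if one of the following holds.*

* (a) *$G=S_n$, $\gcd(n,k)>1$, and $x$ is a transposition, that is, $x\in(1,k+1)^M$.*
* (b) *$G$ is $S_4$ or $A_5$, $k=3$, and $x\in\big((1,4)(2,3)\big)^M$.*
* (c) *$G=A_6$, $k=4$, and $x\in\big((1,5)(2,6)\big)^M$.*

A coclique containing $M\setminus\{1\}$ contains no good element. The bad elements are involutions and $G$ is not dihedral, so no two of them generate $G$. The Theorem therefore gives both main theorems of Kelsey and Roney-Dougal [3, Theorems 1 and 2].

**Corollary.** *The unique maximal coclique of $\Gamma(G)$ containing $M\setminus\{1\}$ is obtained by adding the elements listed in* (a)–(c). *In particular, $M\setminus\{1\}$ is a maximal coclique if and only if*

* *$G=S_n$, $\gcd(n,k)=1$ and $(n,k)\ne(4,3)$; or*
* *$G=A_n$ and $(n,k)\notin\{(5,3),(6,4)\}$.*

### The previous proof

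The only previous proof I know is that of [3]; descriptions and numbering here refer to its arXiv version. After its preliminary sections, it runs through nine lemmas on the support of $x$ and a separate argument for transpositions. It relies on:

* Jones's theorem on primitive groups containing a cycle [2] and the Liebeck–Saxl bound on minimal degree [4], both of which depend on the classification of finite simple groups;
* Bertrand's postulate and a Rosser–Schoenfeld estimate for the number of primes [5];
* Magma calculations for all $n\le11$, and in three further steps involving degrees up to $42$.

### What is new

The statement is due to [3]; the contribution here is the proof. It consists of three constructions.

1. If $x$ moves only one point of $K$, a commutator gives a 3-cycle. This treats all such $x$ at once, including transpositions.
2. Otherwise, for one parity of $n$, we look for the second generator in the coset $xM$. This coset usually contains a suitable permutation with just two cycles, of lengths $p$ and $n-p$ for a prime $p\nmid n$. Primitivity is then automatic.
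3. For the other parity, we split $K$ into two cycles in a way that forces transitivity and primitivity together. A Euclid-style argument supplies the required prime.

Only $A_4,S_4,A_5,A_6$ remain, and we treat them by hand.

From [3] I keep the division by parity, the cycle type $(p,k-p,\ell)$ in the third construction, and the block system that explains (a). Lemma 1 below is standard, and a version appears in [3]. The commutator device is classical, familiar from Bochert's bound on the order of a primitive group.

## 2. Tools

We quote two classical facts. The second is used only for $A_6$ and for one case in $A_7$.

**Jordan's theorem** ([6, Theorems 13.3 and 13.9]). *A primitive subgroup of $S_n$ that contains a cycle of prime length $p\le\max(3,n-3)$ contains $A_n$.*

**Degrees 6 and 7** (see [1, §2.9]). *The proper primitive subgroups of $A_6$ are the six conjugates of $\mathrm{PSL}_2(5)$. No proper transitive subgroup of $A_7$ has order divisible by $5$.*

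By the *orbits* of a permutation $z$ we mean those of $\langle z\rangle$, including fixed points.

**Lemma 1.** *Let $H\le S_n$ be transitive and not contain $A_n$. Let $p\le\max(3,n-3)$ be prime.*

1. *The support of any $p$-cycle in $H$ lies in a block $\Delta\ne\Omega$.*
2. *Suppose that $H=\langle x,z\rangle$, where $z$ has an orbit $C$ of size $p$ and no other orbit of size divisible by $p$. Then $C$ lies in a block $\Delta$ with $\Delta^z=\Delta$ and $\Delta^x\cap\Delta=\emptyset$. In particular, $C^x\cap C=\emptyset$ and $n$ is not prime.*

*Proof.* By Jordan's theorem, $H$ has a nontrivial block system. An element of order $p$ that moves a block moves at least $2p$ points. So a $p$-cycle fixes every block, and its support lies in one of them.

In part 2, a power of $z$ is a $p$-cycle with support $C$, so $C$ lies in a block $\Delta\neq\Omega$. Since $C^z=C$, we have $\Delta^z=\Delta$. Transitivity then forces $\Delta^x\ne\Delta$. ∎

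A permutation with $r$ orbits has sign $(-1)^{n-r}$. **Fix $r\in\{2,3\}$ so that permutations with $r$ orbits are even if $G=A_n$ and odd if $G=S_n$.** Every $z$ with $r$ orbits then lies in $G$. Moreover, for $x\in G$, to prove that $\langle x,z\rangle=G$ it suffices to prove that $\langle x,z\rangle\ge A_n$.

From now on fix $x\in G\setminus M$, and put
$$U=\{\omega\in K:\omega^x\in L\},\qquad V=\{\omega\in L:\omega^x\in K\}.$$
These sets have the same size $d$, and $1\le d\le\ell<k$.

## 3. The three constructions

### 3.1. One moved point in $K$

Every transposition outside $M$ falls under this case.

**Proposition 2.** *Suppose that $x$ moves exactly one point $a$ of $K$. Then $x$ is bad if and only if it is a transposition and $\gcd(n,k)>1$.*

*Proof.* Let $y$ act as a $k$-cycle on $K$, and define it on $L$ as follows.

* If $x$ is a transposition, so that $G=S_n$, let $y$ be an $\ell$-cycle on $L$.
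* Otherwise $x$ moves a point $b\notin\{a,a^{x^{-1}}\}$, and $b,b^x$ are distinct points of $L$. If $r=2$, let $y$ be an $\ell$-cycle on $L$ with $b^y=b^x$. If $r=3$, let $y$ fix $b$ and be an $(\ell-1)$-cycle on $L\setminus\{b\}$.

In each case $y\in M$, the group $H=\langle x,y\rangle$ is transitive, and $H=G$ provided that $H\ge A_n$.

Since $\ell<k$, one of $y^\ell$ and $y^{\ell-1}$ has support exactly $K$. Call it $w$. The supports of $x$ and $w$ meet only in $a$, so conjugating $x$ by $w$ has the same effect as conjugating it by $(a,a^w)$. Hence
$$x^{-1}w^{-1}xw=(a^x,a^w)(a,a^w)$$
is a 3-cycle.

Suppose that $H\ne G$. By Lemma 1, some block $\Delta\ne\Omega$ contains $a$ and $a^w$. Each translate $\Delta^{y^i}$ contains two points of $K$. It therefore contains a fixed point of $x$, and so is $x$-invariant. By transitivity these translates cover $\Omega$. Thus $x$ fixes every block of this system, while $y$ permutes the blocks in a single cycle of length $e>1$.

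This rules out both $b^y=b^x$ and $b^y=b$, so $x$ is a transposition. Also $e$ divides the orbit sizes $k$ and $\ell$ of $y$, so $\gcd(n,k)>1$.

Conversely, let $x=(a,b)$ and $e=\gcd(k,\ell)>1$. If $y\in M$ and $\langle x,y\rangle$ is transitive, then the orbits of $y$ are $K$ and $L$. Give $a^{y^i}$ and $b^{y^i}$ the colour $i \bmod e$. The colour classes form a nontrivial block system for $\langle x,y\rangle$, so $x$ is bad. ∎

### 3.2. Two orbits

**Proposition 3.** *Suppose that $x$ moves at least two points of $K$, that $r=2$, and that $n\ne4,6$. Then $x$ is good.*

*Proof.* There is a prime $p<n/2$ not dividing $n$: take a prime factor of $2$, $n/2-1$ or $n/2-2$, according as $n$ is odd, $0\bmod4$ or $2\bmod4$. Note that $p\le n-3$.

It suffices to find $z\in M\cup xM$ with exactly two orbits, one of which is a set $C$ with
$$|C|=p,\qquad C^x\ne C .$$
Indeed, $\langle x,z\rangle$ is then transitive. If it were not $G$, Lemma 1 would make $C$ a block, contrary to $p\nmid n$. So $G=\langle x,z\rangle=\langle x,x^{-1}z\rangle$, and one of $z$ and $x^{-1}z$ lies in $M$.

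If $p=\ell$, take $z\in M$ with orbits $K$ and $C=L$. So assume that $p\ne\ell$. Then $p\le k-2$, because $k-1\le p<(k+\ell)/2$ would force $p=\ell=k-1$.

An element $z\in G$ lies in $xM$ exactly when, for every $\omega$,
$$\omega^z\in K\iff\omega^x\in K. \tag{$*$}$$
A set $X$ can be arranged in a single cycle that satisfies $(*)$ on $X$ in either of two situations.

* If $X\subseteq K\setminus U$, any cycle on $X$ will do.
* If $X\cap U=\{u_1,\dots,u_j\}$ and $X\cap V=\{v_1,\dots,v_j\}$ have the same size $j\ge1$, use the cycle
$$(P,\ u_1,\ Q,\ v_1,\ u_2,\ v_2,\ \dots,\ u_j,\ v_j).$$
Here $P$ and $Q$ are the possibly empty lists of the remaining points of $X\cap K$ and $X\cap L$ respectively.

It remains to choose $C$ so that it and its complement are each of one of these kinds.

*Suppose that $d=1$.* Choose $s\in K\setminus U$ moved by $x$. As $p\le k-2$, there is a $p$-subset $C$ of $K\setminus U$ that contains $s$ but not $s^x$. Its complement contains $U\cup V$, as required.

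*Suppose that $d\ge2$.* Put $j=\min(d-1,\lfloor p/2\rfloor)$, so that $1\le j<d$. Form $C$ from $j$ points of $U$, $j$ points of $V$, and $p-2j$ of the other $n-2d$ points. There are enough of these, since either $p-2j\le1\le n-2d$ or $p-2j=p+2-2d\le n-2d$. Both $C$ and its complement are of the second kind. If $C^x=C$, exchange a point of $U\cap C$ for a point $u\in U\setminus C$. The new set contains $u$ but not $u^x$, so it is not $x$-invariant. ∎

### 3.3. Three orbits

**Lemma 4.** *If $k\ge7$, then some odd prime $p\le k-2$ does not divide $k\ell$.*

*Proof.* Let $u\ge v$ be, in some order, the largest odd divisor of $k$ and the largest divisor of $\ell$ coprime to $2k$. They are odd, coprime and at most $k$. Every odd prime dividing $k\ell$ divides $uv$.

Suppose that $u\ge7$. If $v=u-2$, put $w=u-4$. Otherwise let $w$ be whichever of $(u+v)/2$ and $(u-v)/2$ is odd. Then $w$ is odd and coprime to $uv$, and $3\le w\le u-2$. Any prime factor of $w$ will do.

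If $u\le5$, then $7\nmid k\ell$. Take $p=7$ if $k\ge9$. If $k=8$, take one of $3$ and $5$ that does not divide $\ell$. ∎

**Proposition 5.** *Suppose that $x$ moves at least two points of $K$, that $r=3$, and that $k\ge4$. Then $x$ is good.*

*Proof.* We first show how to split $K$.

**Claim.** *For $2\le c<k$ there is a partition $K=C\sqcup D$ with $|C|=c$ such that neither part is $x$-invariant and, if $c\ge3$, such that $C^x\cap C\ne\emptyset$.*

Choose $t\in K\setminus U$, $a\in U$, and a point $s\in K\setminus\{a\}$ moved by $x$, so that
$$\{a,s\}\cap\{t,t^x\}=\emptyset .$$
This is immediate if $x$ fixes a point $t$ of $K$. Suppose that it fixes none. The sets $U$ and $K\setminus U$ are nonempty and one of them has at least two points, so we can choose $a$ and $t$ with $t^x\ne a$. Then let $s$ be any point of $K\setminus\{a,t,t^x\}$.

Divide $K\setminus\{a,s\}$ into sets of sizes $c-1$ and $k-c-1$, putting $t$ and $t^x$ in the first if $c\ge3$. At least one of these two sets does not contain $s^x$. Add $s$ to such a set, and add $a$ to the other. One part now contains $s$ but not $s^x$, and the other contains $a$ but not $a^x$. This proves the Claim.

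Given $c$, take $y\in M$ with orbits $C,D,L$, and put $H=\langle x,y\rangle$. If $H$ were intransitive, one of these three sets would be an $H$-orbit. None is $x$-invariant, so $H$ is transitive.

Suppose that there is an odd prime $p<k$ with $p\nmid k\ell$ and $p\le\max(3,n-3)$. Take $c=p$. Then $p$ divides neither $|D|$ nor $|L|$, and $C^x\cap C\ne\emptyset$. So $H=G$ by Lemma 1.

Lemma 4 supplies such a prime for $k\ge7$. We can take $p=3$ for $k\in\{4,5\}$ and $\ell\ne3$, and $p=5$ for $k=6$ and $2\le\ell\le4$. Four pairs $(k,\ell)$ remain.

* For $(4,3)$ and $(6,5)$, take $c=k/2$. Here $n$ is prime, so Lemma 1, applied to the orbit $L$, gives $H=G$.
* For $(6,1)$, take $c=5$. Then $H$ is a transitive subgroup of $A_7$ of order divisible by $5$, so $H=G$.
* For $(5,3)$, take $c=4$. If $H\ne G$, apply Lemma 1 to $L$. The resulting block has size $4$, so it is $L\cup D$, and $x$ interchanges it with $C$. This contradicts $C^x\cap C\ne\emptyset$. ∎

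## 4. The four remaining groups

Propositions 2, 3 and 5 prove the Theorem unless $r=2$ and $n\in\{4,6\}$, or $r=3$ and $k=3$. This leaves $A_4,S_4,A_5$ with $k=3$, and $A_6$ with $k\in\{4,5\}$.

We may relabel points within $K$ and within $L$. This preserves the $M$-classes in (b) and (c), because each listed representative commutes with a transposition of $K$.

### $A_4$, $S_4$ and $A_5$, with $k=3$

A proper block has at most two points here. So by Lemma 1, a transitive group containing a 3-cycle contains $A_n$.

The group $\langle x,(1,2,3)\rangle$ is transitive unless $n=5$ and $x$ fixes a point of $L$. Hence it equals $G$ unless $G\in\{S_4,A_5\}$ and, after relabelling, $x$ is an even permutation of $\{1,2,3,4\}$. We may then assume that $x$ is $(1,2,4)$ or $(1,4)(2,3)$.

The element $(1,2,4)$ is good: use $y=(1,3)$ in $S_4$ and $y=(1,3)(4,5)$ in $A_5$.

The element $(1,4)(2,3)$ is bad. Each $y\in M$ either has order at most $2$, making $\langle x,y\rangle$ cyclic or dihedral, or is a 3-cycle on $K$, making $\langle x,y\rangle\le A_4$.

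### $A_6$, with $k=5$

There are $36$ subgroups of order $5$ in $A_6$, all conjugate. Each of the six primitive copies of $\mathrm{PSL}_2(5)$ contains six of them, so each 5-cycle lies in exactly one copy.

Since $A_6$ is simple, some copy $T$ does not contain $x$. As $T$ is transitive, it contains a 5-cycle $y$ fixing the point $6$, and then $y\in M$. The group $\langle x,y\rangle$ is 2-transitive and is not $T$, so it is $A_6$. Thus $x$ is good.

### $A_6$, with $k=4$

The elements of order $4$ in $M\cong S_4$ have the form $y=(i,j,i',j')(5,6)$. Each determines one of the three pairings $ii'|jj'$ of $K$. For such $y$ the group $\langle x,y\rangle$ is transitive. It is not $\mathrm{PSL}_2(5)$, which has no element of order $4$, so it is proper exactly when it is imprimitive. The nontrivial partitions into equal parts that $y$ preserves are
$$ii'\,|\,jj'\,|\,56,\qquad ii'5\,|\,jj'6,\qquad ii'6\,|\,jj'5 .$$

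Let $x$ be bad. For each of the three pairings, $x$ preserves one of these partitions. It cannot preserve two partitions of the first kind, since it would then fix their only common part $\{5,6\}$ and lie in $M$. So it preserves partitions into triples arising from two different pairings. After relabelling, these are
$$135\,|\,246\qquad\text{and}\qquad145\,|\,236 .$$
Hence $x$ permutes their intersections $\{1,5\},\{2,6\},\{3\},\{4\}$.

* If $x$ interchanges $3$ and $4$, then it interchanges $\{1,5\}$ and $\{2,6\}$. Being even, it is $(1,2,5,6)^{\pm1}(3,4)$. Then $\langle x,(1,2,3)\rangle$ is transitive and $\{1,2,3\}$ meets its image under $x$. So $x$ is good by Lemma 1, a contradiction.
* If $x$ fixes $3$ and $4$, then it preserves $\{1,5\}$ and $\{2,6\}$. Being even and nontrivial, it is $(1,5)(2,6)$.

Conversely, $x=(1,5)(2,6)$ preserves $135|246$, $145|236$ and $12|34|56$, one partition for each pairing. So it generates $G$ with no $y\in M$ of order $4$. If $y\in M$ has order $3$, then $y$ fixes $5$, $6$ and one point of $K$. The $x$-orbit of that point of $K$ is then an orbit of $\langle x,y\rangle$, which is therefore intransitive. If $y^2=1$, then $\langle x,y\rangle$ is cyclic or dihedral. So $x$ is bad.

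This completes the proof of the Theorem. ∎

## References

1. J. D. Dixon and B. Mortimer, *Permutation Groups*, Graduate Texts in Mathematics 163, Springer, 1996.
2. G. A. Jones, Primitive permutation groups containing a cycle, *Bull. Aust. Math. Soc.* 89 (2014), 159–165; arXiv:1209.5169.
3. V. Kelsey and C. M. Roney-Dougal, Maximal cocliques in the generating graphs of the alternating and symmetric groups, *Combinatorial Theory* 2(1) (2022), #7; arXiv:2007.12021.
4. M. W. Liebeck and J. Saxl, Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces, *Proc. London Math. Soc.* (3) 63 (1991), 266–314.
5. J. B. Rosser and L. Schoenfeld, Approximate formulas for some functions of prime numbers, *Illinois J. Math.* 6 (1962), 64–94.
6. H. Wielandt, *Finite Permutation Groups*, Academic Press, 1964.
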